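\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Regular characters and isotypic decompositions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula that splits off the radical of any
finite-dimensional Hopf algebra with the Chevalley property in
characteristic zero.  The formula settles a conjecture of Koppen, Meir,
and Schweigert.  The elements that they proposed always generate an
isotypic decomposition of the regular module, and they become orthogonal
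idempotents when divided by their sum, but in general the division cannot
be omitted.  Without the Chevalley property, there may be no natural
isotypic decomposition at all.
\end{abstract}

\maketitle

This paper constructs an explicit algebra section of the projection of a
Hopf algebra $H$ onto its largest semisimple quotient $\Hb = H/J$.  Here
$H$ is finite-dimensional over an algebraically closed field $\F$ of
characteristic 0.  The only other hypothesis is the \emph{Chevalley
property} \cite{AEG}: the Jacobson radical $J$ is a Hopf ideal, or
equivalently, tensor products of simple modules are semisimple.  Let
$p \in H$ be the character of the regular representation of $H^*$, divided
by $\dim H$, and let $\chi$ be the character of the regular representation
of $\Hb$.  In Sweedler notation, with a bar for reduction mod $J$, set
\begin{equation}
\phi(a) = \chi\bigl(a\,S(\bar p_1)\bigr)\,p_2 \quad (a \in \Hb),
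\qquad z = \phi(1). \label{e:phi}
\end{equation}
We will show that $z \in 1+J$ and that
$$\phi(a)\,z^{-1}\,\phi(b) = \phi(ab).$$
The section is $a \mapsto z^{-1}\phi(a)$.

An \emph{isotypic decomposition} of $H$ is a decomposition
$H = \bigoplus_V H_V$ into left ideals, indexed by the simple modules, in
which $H_V$ is a sum of copies of the projective cover of $V$.  If $H$ is
semisimple, there is exactly one, and its idempotents are given by a
familiar formula in the characters $\chi_V$ and the Haar integral.
Otherwise there are usually many, and the integral is nilpotent.  Koppen,
Meir, and Schweigert \cite{KMS} proposed to put $p$ in the place of the
integral, which yields the elements
\begin{equation}
p_V = (\dim V)\,\chi_V(S(p_1))\,p_2. \label{e:pv}
\end{equation}
They conjectured that if $H$ has the Chevalley property, then the $p_V$
are orthogonal idempotents with sum 1 and $H = \bigoplus_V Hp_V$ is an
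isotypic decomposition.  They proved that $p_V$ is an idempotent when
$\dim V = 1$, and that the sum is 1 precisely when a certain Hecke algebra
of $H^*$ has only one simple module.  This yields the conjecture when the
Hecke condition holds and $H$ is \emph{basic}, meaning that all of its
simple modules are one-dimensional.

Since $p_V$ is the value of $\phi$ at a central idempotent of $\Hb$, our
identity decides every part of the conjecture.  The left ideals $Hp_V$
always form an isotypic decomposition, and its idempotents are $z^{-1}p_V$
(Corollary~\ref{c:isotypic}).  The $p_V$ themselves are orthogonal
idempotents if and only if the Hecke condition holds, whatever the
dimensions of the simple modules (Theorem~\ref{t:criterion}).  For
instance, it holds when both $H$ and $H^*$ have the Chevalley property.
But the conjecture as it was stated is false.  The $p_V$ are not
orthogonal for the dual of the small quantum group
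$u_q(\mathfrak{sl}_2)$, and for a wreath product of this Hopf algebra they
are not all idempotent.  Reference~\cite{KMS} also shows that
formula~\eqref{e:pv} can fail without the Chevalley property.  We give a
Hopf algebra of dimension 32 for which every natural formula fails.

The existence of an algebra section of $H \to \Hb$ is Wedderburn's
principal theorem.  \c{S}tefan and Van Oystaeyen \cite{SVO} showed that it
can be chosen to respect one coaction of $\Hb$, and Masuoka \cite{Masuoka}
and Ardizzoni, Menini, and \c{S}tefan \cite{AMS} showed that it can
respect both.  These proofs are cohomological and involve choices.  Our
section respects both coactions and involves no choices, so it also
commutes with all automorphisms of $H$.  The idempotent $p$ goes back to
Larson and Radford \cite{LR1}.  It has recently been used to classify Hopf
algebras whose dimension is a prime \cite{GLL} or a product of two
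distinct primes \cite{ZLY}.

\section{The idea; basic Hopf algebras}

Suppose first that $H$ is basic, so that its simple modules form a group
$G$ of characters.  We borrow three facts from Section~\ref{s:hopf}: $p$
is an idempotent, it reduces to the Haar integral of $\Hb$, and
$\dim pH = (\dim H)/|G|$.

For $\gamma \in G$, the map $h \mapsto \gamma(S(h_1))h_2$ is an algebra
automorphism which takes $p$ to $p_\gamma$.  Thus each $p_\gamma$ is an
idempotent with the same rank as $p$.  Mod $J$, these are the primitive
idempotents of $\Hb$, so their sum $z$ lies in $1+J$ and is invertible.
The equation
$$h = \sum_\gamma p_\gamma z^{-1}h$$
shows that the right ideals $p_\gamma H$ span $H$.  Their dimensions add
up to $\dim H$.  Therefore their sum is direct, and the same equation says
that the projections onto the summands are given by the elements
$p_\gamma z^{-1}$.  In other words,
$$p_\gamma z^{-1} p_{\gamma'} = \delta_{\gamma\gamma'}\,p_\gamma.$$

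If $\dim V > 1$, then no automorphism relates $p_V$ to $p$.  As we will
see, $p_V$ need not be an idempotent, so its rank cannot be read from its
trace.  However, up to a scalar it is a partial trace of an idempotent,
namely the action of $p$ on $V^* \otimes H$.  The rank of that idempotent
is known because $V^* \otimes H$ is a free module.  The general proof is
the same count of dimensions, performed before the partial trace is taken.

\section{Linear algebra}

The following lemma is a matrix version of the rank argument in Cochran's
theorem on quadratic forms \cite{Cochran}.

\begin{lemma} \label{l:rank}
Let $M$ be a finite-dimensional vector space.  For each $v$ in a finite
set, let $X^v = (X^v_{ij})$ be a $d_v \times d_v$ matrix of endomorphisms
of $M$, and let $r_v$ be its rank as an endomorphism of $M^{d_v}$.
Suppose that
$$\sum_v d_v r_v = \dim M$$
and that $Z = \sum_{v,i} X^v_{ii}$ is invertible.  Then
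$$X^v_{ij}\,Z^{-1}\,X^w_{kl} = \delta_{vw}\,\delta_{jk}\,X^v_{il}.$$
\end{lemma}

\begin{proof}
Factor $X^v$ through its image $U_v$.  The components of the two factors
are maps $B^v_j:M \to U_v$ and $A^v_i:U_v \to M$ with
$X^v_{ij} = A^v_iB^v_j$.  Let $U = \bigoplus_v U_v^{d_v}$.  Assemble the
$B^v_j$ into a map $B:M \to U$ and the $A^v_i$ into a map $A:U \to M$.
Then $AB = Z$.  Since $\dim U = \dim M$, both $A$ and $B$ are invertible,
and so $BZ^{-1}A = \id_U$.  In components,
$$B^v_j\,Z^{-1}A^w_k = \delta_{vw}\,\delta_{jk}\,\id_{U_v}.$$
Compose with $A^v_i$ on the left and with $B^w_l$ on the right.
\end{proof}

For one of the examples we also need a standard fact of the same kind.

\begin{lemma} \label{l:sum}
If a sum $f = \sum_a f_a$ of idempotent endomorphisms of $M$ is
idempotent, then $f_af_b = 0$ for $a \ne b$.
\end{lemma}

\begin{proof}
In characteristic 0, traces give $\dim fM = \sum_a \dim f_aM$.  Since
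$fM \subseteq \sum_a f_aM$, it follows that $fM = \bigoplus_a f_aM$.  If
$x \in f_bM$, then $x = fx = \sum_a f_ax$, and so $f_ax = 0$ for
$a \ne b$.
\end{proof}

\section{Hopf algebras} \label{s:hopf}

All Hopf algebras and modules are finite-dimensional over $\F$.  We write
$\Delta(h) = h_1 \otimes h_2$, we write $d_V$ for $\dim V$, and we write
$[M:V]$ for a composition multiplicity.  The trivial module is $\F$, and
$h$ acts on a dual module $V^*$ by the transpose of $S(h)$.  We will use
three published results.

\begin{enumerate}
\item[(A)] (Larson and Sweedler \cite{LS}.)  The antipode of a Hopf
algebra $H$ is bijective, and the dual of the regular module is isomorphic
to the regular module.  For any module $V$, the module $V \otimes H$ is
free of rank $d_V$.  Explicitly, $h \otimes v \mapsto h_1v \otimes h_2$ is
an isomorphism from the free module on the vector space $V$, with inverse
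$v \otimes h \mapsto h_2 \otimes S^{-1}(h_1)v$.
\item[(B)] (Nichols and Zoeller \cite{NZ}.)  A Hopf algebra is free as a
left or right module over any Hopf subalgebra.
\item[(C)] (Larson and Radford \cite{LR1,LR2}.)  If $L$ is a semisimple
Hopf algebra, then $L^*$ is semisimple and $S^2 = \id$.  The regular
character $\chi$ of $L$ is a two-sided integral:
$$\chi(x_1)\,x_2 = \chi(x)\,1 = x_1\,\chi(x_2).$$
Dually, the regular character of $L^*$, divided by $\dim L$, is the Haar
integral $\Lambda \in L$, the central idempotent of the trivial module.
\end{enumerate}
In (C), note also that $\chi(\Lambda) = 1$, $S(\Lambda) = \Lambda$, and
$\chi \circ S = \chi$.  The next lemma lists the usual consequences of the
invariance of $\chi$.

\begin{lemma} \label{l:fourier}
If $L$ is semisimple and $a,b \in L$, then
\begin{align}
\chi(aS(b_1))\,b_2 &= \chi(a_2S(b))\,a_1, \label{e:left} \\
\chi(aS(b_2))\,b_1 &= \chi(a_1S(b))\,a_2, \label{e:right} \\
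\chi(aS(\Lambda_1))\,\Lambda_2 &= a. \label{e:inversion}
\end{align}
\end{lemma}

\begin{proof}
The two integral identities give
\begin{align*}
\chi(aS(b_1))\,b_2 &= \chi(a_2S(b_1))\,a_1S(b_2)b_3, \\
\chi(aS(b_2))\,b_1 &= \chi(a_1S(b_3))\,a_2S(b_2)b_1.
\end{align*}
The antipode axiom reduces the first line to \eqref{e:left}.  Since
$S = S^{-1}$, it also reduces the second line to \eqref{e:right}.
Equation~\eqref{e:inversion} is the case $b = \Lambda$ of \eqref{e:left}.
\end{proof}

\subsection{The regular character}

Let $H$ be a Hopf algebra of dimension $n$.  For $x \in H^*$, let $\tr(x)$
be $1/n$ times the trace of left multiplication by $x$ on $H^*$.  The
element $p \in H$ is defined by
$$\langle x,p \rangle = \tr(x).$$
The two lemmas of this subsection are known \cite{KMS,LR1,Lorenz}.  We
include their short proofs.

\begin{lemma} \label{l:p}
The element $p$ satisfies $p^2 = p$ and $S(p) = p$.  Its iterated
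coproducts are invariant under cyclic permutation of the tensor factors.
\end{lemma}

\begin{proof}
Apply (A) to $H^*$.  The tensor square of its regular module has character
$(np)^2$ and is free of rank $n$, so $(np)^2 = n(np)$.  The dual of its
regular module has character $S(np)$, so $S(np) = np$.  The last claim is
the cyclic invariance of a trace.
\end{proof}

\begin{lemma} \label{l:chevalley}
Suppose that $H$ has the Chevalley property, and let $m = \dim \Hb$.  Then
$\bar p$ is the Haar integral $\Lambda$ of $\Hb$, and
$$\dim pH = \dim Hp = n/m.$$
\end{lemma}

\begin{proof}
The dual $\Hb^*$ is a Hopf subalgebra of $H^*$.  By (B), the restriction
of $\tr$ to $\Hb^*$ is the normalized regular character of $\Hb^*$.  By
(C), this means that $\bar p = \Lambda$.

Thus the idempotent $p$ acts as 1 on the trivial module and as 0 on every
other simple module.  It follows that $\dim pM = [M:\F]$ for any module
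$M$.  We compute this number for $M = \Hb \otimes H$ in two ways.  By (A),
$M$ is free of rank $m$ over $H$, so the number is $m[H:\F]$.  On the
other hand, a composition series of $H$ filters $M$ by modules
$\Hb \otimes V$ with $V$ simple.  By (A) for $\Hb$ with the opposite
coproduct, each of these is free of rank $d_V$ over $\Hb$.  These ranks
add up to $n$, and $[\Hb:\F] = 1$, so the number is $n$.  Therefore
$\dim pH = [H:\F] = n/m$.  Finally, $Hp = S(pH)$.
\end{proof}

\section{The splitting}

In this section $H$ has the Chevalley property.  As above, $n = \dim H$
and $m = \dim \Hb$, while $\chi$ and $\Lambda$ belong to $\Hb$.  Define
$\phi$ and $z$ by \eqref{e:phi}.  Lemma~\ref{l:chevalley} and
equation~\eqref{e:inversion} show that
\begin{equation}
\overline{\phi(a)} = a. \label{e:section}
\end{equation}
In particular $z \in 1+J$, so $z$ is invertible.

Choose a basis of each simple module $V$, and let $\rho_V$ be the
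resulting matrix representation.  Let $E^V_{ij} \in \Hb$ be the
corresponding matrix units and let $e_V = \sum_i E^V_{ii}$.  Since
$\chi = \sum_V d_V\chi_V$, we have
$\chi(E^V_{ij}b) = d_V\,\rho_V(b)_{ji}$.  Therefore
\begin{equation}
\phi(E^V_{ij}) = d_V\,\rho_V(S(p_1))_{ji}\;p_2
= d_V\,\rho_{V^*}(p_1)_{ij}\;p_2. \label{e:entries}
\end{equation}
Comparing with \eqref{e:pv}, we see that
$$p_V = \phi(e_V), \qquad p_{\F} = p, \qquad z = \sum_V p_V.$$

\begin{theorem} \label{t:main}
For all $a,b \in \Hb$,
$$\phi(a)\,z^{-1}\,\phi(b) = \phi(ab).$$
Consequently $a \mapsto z^{-1}\phi(a)$ is a unital algebra section of
$H \to \Hb$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:rank} with $M = H$, taking $X^V_{ij}$ to be left
multiplication by $\phi(E^V_{ij})$.  Identify $H^{d_V}$ with
$V^* \otimes H$ by means of the dual basis.  By \eqref{e:entries}, the
matrix $X^V$ is $d_V$ times the action of $p$ on the module
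$V^* \otimes H$.  This module is free of rank $d_V$ by (A).  By
Lemma~\ref{l:chevalley}, the rank of $X^V$ is therefore
$$r_V = d_V \dim pH = d_V\,\frac nm.$$
Since $\sum_V d_V^2 = m$,
$$\sum_V d_Vr_V = n = \dim H.$$
The operator $Z$ is left multiplication by $z$, which is invertible.
Evaluating the conclusion of Lemma~\ref{l:rank} at $1 \in H$, we obtain
$$\phi(E^V_{ij})\,z^{-1}\,\phi(E^W_{kl})
= \delta_{VW}\,\delta_{jk}\,\phi(E^V_{il})
= \phi(E^V_{ij}E^W_{kl}).$$
The identity follows by bilinearity.  It says that $z^{-1}\phi$ is
multiplicative.  This map is unital by the definition of $z$, and it is a
section by \eqref{e:section}.
\end{proof}

\begin{corollary} \label{c:isotypic}
The elements $z^{-1}p_V$ are orthogonal idempotents with sum 1, and
$$H = \bigoplus_V Hp_V$$
is an isotypic decomposition.
\end{corollary}

\begin{proof}
The element $q_V = z^{-1}p_V$ is the image of $e_V$ under the section.
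Hence the $q_V$ are orthogonal idempotents with sum 1, and
$H = \bigoplus_V Hq_V$.  The projective module $Hq_V$ has top
$\Hb e_V \cong V^{d_V}$, so it is a sum of $d_V$ copies of the projective
cover of $V$.  Since $z$ is invertible, $Hq_V = Hp_V$.
\end{proof}

The quotient $\Hb$ coacts on $H$ on both sides, and $\phi$ respects these
coactions.

\begin{lemma} \label{l:colinear}
If $h = \phi(a)$, then
$$\bar h_1 \otimes h_2 = a_1 \otimes \phi(a_2), \qquad
h_1 \otimes \bar h_2 = \phi(a_1) \otimes a_2, \qquad
S(h) = \phi(S(a)).$$
In particular, $\bar z_1 \otimes z_2 = 1 \otimes z$,
$z_1 \otimes \bar z_2 = z \otimes 1$, and $S(z) = z$.
\end{lemma}

\begin{proof}
By \eqref{e:left},
$$\bar h_1 \otimes h_2 = \chi(aS(\bar p_1))\,\bar p_2 \otimes p_3
= a_1 \otimes \chi(a_2S(\bar p_1))\,p_2.$$
By the cyclic invariance in Lemma~\ref{l:p}, we can also write
$\phi(a) = \chi(aS(\bar p_2))\,p_1$.  Then by \eqref{e:right},
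$$h_1 \otimes \bar h_2 = p_1 \otimes \chi(aS(\bar p_3))\,\bar p_2
= \chi(a_1S(\bar p_2))\,p_1 \otimes a_2.$$
Lemma~\ref{l:p} also gives $S(p_1) \otimes S(p_2) = p_1 \otimes p_2$.
Since $\chi$ is a trace and $\chi \circ S = \chi$,
$$S(h) = \chi(a\bar p_1)\,p_2 = \chi(S(a)S(\bar p_1))\,p_2.
\qedhere$$
\end{proof}

\subsection{The uncorrected elements}

We now determine when the factor $z^{-1}$ can be dropped.  Let
$\lambda = \chi/m$ be the Haar integral of $\Hb^*$, viewed as an
idempotent in $H^*$.  The Hecke algebra of reference~\cite{KMS} is
$\lambda H^*\lambda$.  Its simple modules are the non-zero spaces
$\lambda X$, where $X$ is a simple $H^*$-module.  Thus condition (5) below
is the Hecke condition.  The equivalence of (1) and (5) is due to Koppen,
Meir, and Schweigert.

\begin{theorem} \label{t:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $z = 1$.
\item The map $\phi$ is a unital algebra homomorphism.
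\item The $p_V$ are orthogonal idempotents.
\item $p_Vp = 0$ for every non-trivial simple $H$-module $V$.
\item $\lambda X = 0$ for every non-trivial simple $H^*$-module $X$.
\item The projective covers of the trivial modules of $H$ and of $H^*$
have the same dimension.
\end{enumerate}
They all hold if $H^*$ also has the Chevalley property.
\end{theorem}

\begin{proof}
Theorem~\ref{t:main} shows that (1) implies (2).  Since $p_V = \phi(e_V)$
and $p = p_\F$, (2) implies (3) and (3) implies (4).  If (4) holds, then
$zp = p$.  Applying the left coaction and Lemma~\ref{l:colinear}, we get
$\bar p_1 \otimes zp_2 = \bar p_1 \otimes p_2$.  Hence
$z\phi(a) = \phi(a)$ for all $a$.  In particular $z^2 = z$, and since $z$
is invertible, (1) follows.

For $x \in H^*$, the definition of $z$ gives
\begin{equation}
\langle x,z \rangle = m\tr(\lambda x)
= \frac mn \sum_X\, [H^*:X]\,\Tr(\lambda x|_X), \label{e:z}
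\end{equation}
where $X$ runs over the simple $H^*$-modules.  As a function of $x$, the
term indexed by $X$ is a matrix coefficient of $X$, and it vanishes only
if $\lambda X = 0$.  Non-zero matrix coefficients of distinct simple
modules are linearly independent.  Thus (5) holds if and only if $z$ is a
scalar.  Since $z \in 1+J$, this is equivalent to (1).

The module $Hp$ is the projective cover of the trivial $H$-module, and it
has dimension $n/m$ by Lemma~\ref{l:chevalley}.  The projective module
$H^*\lambda \cong H^* \otimes_{\Hb^*} \F$ also has dimension $n/m$, by
(B).  It contains the projective cover of $X$ with multiplicity
$\dim \Hom(H^*\lambda,X) = \dim \lambda X$, which is 1 when $X$ is
trivial.  Therefore (5) and (6) are equivalent.

The last paragraph also shows that the projective cover of $\F$ over $H^*$
is never larger than the one over $H$.  If $H^*$ has the Chevalley
property, then the reverse inequality holds by symmetry, and we obtain
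(6).
\end{proof}

\section{Properties and examples}

Since $z-1$ is nilpotent, the binomial series defines $z^{-1/2}$ as a
polynomial in $z$.  This gives a symmetric form of the section.

\begin{proposition} \label{p:natural}
If $H$ has the Chevalley property, then
$$\sigma(a) = z^{-1/2}\,\phi(a)\,z^{-1/2}$$
is a unital algebra section of $H \to \Hb$.  It commutes with the
antipode, with both coactions of $\Hb$, and with all isomorphisms of Hopf
algebras.
\end{proposition}

\begin{proof}
The map $\sigma$ is the conjugate of $z^{-1}\phi$ by $z^{1/2} \in 1+J$.
The coactions are algebra homomorphisms and $S$ is an anti-homomorphism.
By Lemma~\ref{l:colinear}, every polynomial in $z$ is therefore invariant
under all three, and $\sigma$ inherits the compatibilities of $\phi$.
Finally, formula~\eqref{e:phi} involves only the Hopf algebra structure.
\end{proof}

The construction is perhaps easiest to remember in its dual form.

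\begin{corollary}
Let $A$ be a Hopf algebra whose coradical $A_0$ is a Hopf subalgebra.  Let
$\mathcal{E}:A \to A_0$ be the orthogonal projection for the trace form of
the regular representation of $A$.  Then $\epsilon \circ \mathcal{E}$ has
a convolution inverse $\zeta$, and
$$x \mapsto \zeta(x_1)\,\mathcal{E}(x_2)$$
is a retraction of $A$ onto $A_0$ as a coalgebra and as an
$A_0$-bimodule.
\end{corollary}

\begin{proof}
The Hopf algebra $H = A^*$ has the Chevalley property, and
$A_0 = \Hb^*$.  The trace form is non-degenerate on $A_0$ by (B) and (C).
Every $c \in A_0$ has the form $c(b) = \chi(aS(b))$ for some $a \in \Hb$,
and then $\tr(cx) = \langle x,\phi(a) \rangle$ for all $x \in A$.  Using
\eqref{e:section}, the transpose $\phi^*$ satisfies
$$\tr(c\,\phi^*(x)) = \langle \phi^*(x),a \rangle = \tr(cx).$$
Thus $\mathcal{E} = \phi^*$ and $\epsilon \circ \mathcal{E} = z$.  The
stated map is the transpose of $z^{-1}\phi$, so the claim follows from
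Theorem~\ref{t:main} and Lemma~\ref{l:colinear}.
\end{proof}

If $H$ is semisimple, then $p = \Lambda$, $\phi = \id$, and $z = 1$.  For
an example with $z \ne 1$, let $q$ be a root of unity of odd order
$\ell \ge 3$.  The small quantum group $U = u_q(\mathfrak{sl}_2)$
\cite{Kassel} has generators $E$, $F$, and $K$ with the relations
$$KE = q^2EK, \qquad KF = q^{-2}FK, \qquad
EF - FE = \frac{K-K^{-1}}{q-q^{-1}},$$
$$E^\ell = F^\ell = 0, \qquad K^\ell = 1.$$
The element $K$ is group-like, and
$$\Delta(E) = 1 \otimes E + E \otimes K, \qquad
\Delta(F) = K^{-1} \otimes F + F \otimes 1.$$
This Hopf algebra has dimension $\ell^3$, and its coradical is spanned by
the powers of $K$.  Hence $H = U^*$ is basic, and in particular it has the
Chevalley property.  For $a \in \mathbb{Z}/\ell$, let $p_a$ be the element
\eqref{e:pv} for the character $K^{-a}$ of $H$, so that
$\langle x,p_a \rangle = \tr(K^ax)$.

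\begin{proposition} \label{p:sl2}
In $u_q(\mathfrak{sl}_2)^*$, the product $p_ap_{a-2}$ is non-zero for
every $a$.  Thus the $p_a$ are not orthogonal, and their sum is not 1.
\end{proposition}

\begin{proof}
By (B), $\tr(K^a) = \delta_{a,0}$.  Give $E$, $F$, and $K$ the degrees
$1$, $-1$, and $0$.  A homogeneous element of non-zero degree is
nilpotent, so $\tr$ vanishes on it.  Let $c_a = \tr(K^aEF)$.  Cyclic
invariance gives $\tr(K^aFE) = q^{-2a}c_a$, and so the commutation
relation yields
$$(1-q^{-2a})\,c_a = \frac{\delta_{a,-1}-\delta_{a,1}}{q-q^{-1}}.$$
In particular,
$$c_1 = \frac{-q}{(q-q^{-1})^2}, \qquad
c_{-1} = \frac{-q^{-1}}{(q-q^{-1})^2}.$$
The part of $\Delta(EF)$ in which both factors have degree 0 is
$K^{-1} \otimes EF + EF \otimes K$.  Therefore
\begin{align*}
\langle K^{1-a}EF,\;p_ap_{a-2} \rangle
&= \tr(1)\tr(K^{-1}EF) + \tr(KEF)\tr(1) \\
&= -\frac{q+q^{-1}}{(q-q^{-1})^2}.
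\end{align*}
This is non-zero because $\ell$ is odd.  The sum of the $p_a$ is not 1 by
Theorem~\ref{t:criterion}.
\end{proof}

In this example each $p_a$ is at least an idempotent, because $H$ is
basic.  This too can fail.

\begin{proposition}
There is a Hopf algebra with the Chevalley property which has a
3-dimensional simple module $V$ with $p_V^2 \ne p_V$.
\end{proposition}

\begin{proof}
Take $\ell = 3$ above, and let $N = (U^*)^{\otimes 3}$.  Let
$H = N \rtimes \langle \tau \rangle$, where $\tau$ is a group-like element
of order 3 that permutes the factors cyclically.  The radical of $N$
generates a nilpotent Hopf ideal of $H$ with semisimple quotient, so $H$
has the Chevalley property.  As a coalgebra, $H$ is the tensor product of
$N$ and the group algebra of $\langle \tau \rangle$.  Therefore
$$p = \tfrac13\,(p_0 \otimes p_0 \otimes p_0)(1+\tau+\tau^2).$$
Let $V$ be induced from the character $1 \otimes K^{-1} \otimes K^{-2}$ of
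$N$.  The three cyclic permutations of this character are distinct, so $V$
is simple.  The character $\chi_V$ is their sum on $N$, and it vanishes on
$N\tau$ and $N\tau^2$.  Hence
$$p_V = f_0+f_1+f_2, \qquad f_a = p_a \otimes p_{a+1} \otimes p_{a+2}.$$
Each $f_a$ is an idempotent.  Since $a+1 \equiv a-2 \pmod 3$,
Proposition~\ref{p:sl2} shows that $f_0f_1 \ne 0$.  By Lemma~\ref{l:sum},
applied to the regular representation, $p_V$ is not an idempotent.
\end{proof}

One might hope that some other expression in the structure tensors would
give an isotypic decomposition of every Hopf algebra.  Such a
decomposition would be preserved by all Hopf algebra automorphisms.  The
last example shows that this is impossible.

\begin{proposition}
There is a Hopf algebra of dimension 32 with an automorphism that
preserves no isotypic decomposition.
\end{proposition}

\begin{proof}
Let $H$ be generated by four pairwise anticommuting elements $u$, $x_1$,
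$x_2$, and $y$, with
$$u^4 = 1, \qquad x_1^2 = x_2^2 = 1-u^2, \qquad y^2 = 0.$$
The central element $u^2$ splits $H$ into two Clifford algebras on four
generators, so $\dim H = 32$.  Let $u$ be group-like, and let
$\Delta(v) = v \otimes 1 + u \otimes v$ for $v$ in the span of $x_1$,
$x_2$, and $y$.  Both $t = v^2$ and $t = 1-u^2$ satisfy
$\Delta(t) = t \otimes 1 + u^2 \otimes t$, so $\Delta$ respects the
relations.  Thus $H$ is a Hopf algebra, with $S(v) = -u^{-1}v$.  It has a
Hopf algebra automorphism $\alpha$ that sends $x_1$ to $x_1+y$ and fixes
the other generators.

The ideal $yH$ has square zero, and $\alpha$ is the identity modulo this
ideal.  Hence $\alpha$ fixes every simple module.  Suppose that it
preserves an isotypic decomposition.  Then it preserves each summand
$H_V$, and so it fixes the component $q_V \in H_V$ of 1.  This element is
an idempotent that lifts the central idempotent $e_V$ of $H/J$.

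Now pass to $B = H/(u^2+1)$, the Clifford algebra in which the four
generators have the squares $-1$, $2$, $2$, and $0$.  The quotient $B/yB$
is a product of two matrix algebras.  Its primitive central idempotents
are $(1 \pm w)/2$, where $w = \frac12 ux_1x_2$.  For one simple module
$V$, the image of $q_V$ in $B$ therefore has the form
$$\tfrac12(1+w) + r, \qquad r \in yB.$$
The automorphism $\alpha$ fixes $r$, because $(yB)^2 = 0$.  But
$$\alpha(w) - w = \tfrac12\,uyx_2 \ne 0.$$
Thus $\alpha(q_V) \ne q_V$, a contradiction.
\end{proof}

This Hopf algebra is pointed, so its dual has the Chevalley property.  By
Proposition~\ref{p:natural}, the transpose of $\alpha$ does preserve an
isotypic decomposition of $H^*$.  Thus the existence of an invariant
decomposition is not a self-dual property, and the Chevalley property of
$H$ cannot be traded for that of $H^*$ in Corollary~\ref{c:isotypic}.

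\end{document}
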